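\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Degenerate Hessian equations]{Degenerate Hessian equations with zero boundary data by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of H.~Dong's theorem on the $C^{1,1}$ solvability of the degenerate $m$-Hessian equation with zero boundary data. The proof uses no existence or regularity theory for nonlinear equations.
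\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a theorem of H.~Dong \cite{Dong}, by a method that descends from \cite{Walsh} and \cite{BT}. Let $P_k(w)$ be the $k$th elementary symmetric function of the eigenvalues of a symmetric matrix $w$. Our subject is the problem
\begin{equation}\label{main}
P_m(u_{xx})=g^{m-1}\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $D\subset\bR^d$ is bounded, $2\le m\le d$, and $g\ge0$ may vanish.

For smooth positive $g$ the problem was solved by Caffarelli, Nirenberg and Spruck \cite{CNS}. Krylov \cite{Kr} obtained $C^{1,1}$ solutions in the degenerate case with $g^m$ on the right; see also \cite{ITW}. For $m=d$ the power $m-1$ was reached in \cite{Guan} and \cite{GTW}, and it cannot be lowered \cite{Wang}, \cite{DPZ}. Dong solved \eqref{main} in $C^{1,1}(\bar D)$ for every $m$. Nonzero boundary data are studied in \cite{JW}, \cite{Lyu1} and \cite{Lyu2}, the last of which settles the case $m=2$.

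The proofs of Dong's theorem known to us share one plan. One approximates by non-degenerate problems, solves them, differentiates the equation to bound the second derivatives, and passes to the limit. The boundary estimate may be taken from Krylov's theory of Bellman equations or, more briefly, from \cite{CNS}, as noted in \cite[Section 7]{Dong}. Either way the plan rests on the classical solvability of non-degenerate equations, and so on the Evans--Krylov theorem, boundary $C^{2,\alpha}$ estimates and the method of continuity.

The purpose of this note is to remove all of that machinery. We define $u$ as the supremum of the $C^2$ subsolutions, and estimate it by comparison with three functions: a subsolution moved by a rigid motion, an averaged subsolution, and an explicit barrier. The equation is neither approximated nor differentiated, and the only facts borrowed from elliptic theory concern the Laplacian. The argument also lowers the required smoothness of $\partial D$ from $C^{3,1}$ to $C^{2,1}$.

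Several ingredients are old. Comparing an envelope with its translates is due to Walsh \cite{Walsh}, and comparing it with averages to Bedford and Taylor \cite{BT}; see also \cite{BD}. Infinitesimal rotations give the mixed boundary derivatives in \cite{CNS}. The use of Hopf's lemma, and of Newton's inequalities where the Hessian is large, comes from \cite{Guan}, \cite{ITW} and \cite{Dong}. What we add is a way to apply these ideas to a function not yet known to be differentiable. The key is the average in Section \ref{interior}, whose Laplacian is large wherever it exceeds the original function by enough.

Section \ref{setting} contains the statements and Section \ref{prelim} the construction of $u$. We estimate first differences in Section \ref{first}, and second differences in Sections \ref{interior} and \ref{boundary}. The proof is completed in Section \ref{end}. Section \ref{convex}, which is independent of the rest, concerns the other equation treated in \cite{Dong}.

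As for notation, $u_x$ and $u_{xx}$ are the gradient and the Hessian, $I$ is the identity matrix, and $|w|^2=\tr w^2$ for symmetric $w$. We put $D_r=\{x\in D:\dist(x,\partial D)>r\}$. The letter $N$ stands for positive constants that depend only on $D$, $d$ and the number $K$ below, and may change from line to line.

\section{The Setting and Main Results}\label{setting}

Let $C_m$ be the connected component of $I$ in the set of symmetric $d\times d$ matrices with $P_m>0$. We put $P_0=1$.

\begin{definition}
A function $u\in C^{1,1}(\bar D)$ is \emph{$m$-admissible} if $u_{xx}\in\bar C_m$ almost everywhere. The domain $D$ is \emph{$(m-1)$-convex} if $P_{m-1}(\kappa)>0$ on $\partial D$, where $\kappa=(\kappa^1,\dots,\kappa^{d-1})$ are the principal curvatures with respect to the interior normal.
\end{definition}

\begin{assumption}\label{ass}
The domain $D$ is bounded and $(m-1)$-convex, and $\partial D$ is connected and of class $C^{2,1}$. The function $g\in C^1(\bar D)$ is nonnegative. For some constant $K$, the function $g+K|x|^2$ is subharmonic in $D$, and
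\[
1/K\le\sup_D g\le K,\qquad |g_x|^2\le Kg\quad\text{in }D.
\]
\end{assumption}

\begin{theorem}\label{thm}
Under Assumption \ref{ass} there is exactly one $m$-admissible function $u\in C^{1,1}(\bar D)$ that vanishes on $\partial D$ and satisfies $P_m(u_{xx})=g^{m-1}$ almost everywhere in $D$. It obeys the estimate
\[
\|u\|_{C^{1,1}(\bar D)}\le N(D,d,K).
\]
\end{theorem}

This contains \cite[Theorem 2.6]{Dong}, where $\partial D$ is of class $C^{3,1}$ and $g+K|x|^2$ is convex. (We follow the numbering of the arXiv version.)

\begin{remark}
Dong has a second solvability result, \cite[Theorem 2.5]{Dong}, for the equation $P_m(u_{xx})=\sum_{k<m}(l_k^+)^{m-k}P_k(u_{xx})$. He obtains it by inserting one algebraic statement, \cite[Theorem 3.4]{Dong}, into Krylov's theory \cite{Kr}. That statement is the next theorem, and we prove it in a few lines. We do not reprove or simplify Krylov's part of that argument. Neither is used for Theorem \ref{thm}.
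\end{remark}

\begin{theorem}\label{thmconvex}
For every $c\ge0$, the pairs $(w,l)\in C_m\times[0,\infty)^m$ with $\sum_{k=0}^{m-1}l_k^{m-k}P_k(w)\le cP_m(w)$ form a convex set.
\end{theorem}

\section{Some Preliminary Results}\label{prelim}

We use the following classical algebraic facts; see \cite{Ga} and \cite[Section 1]{CNS}. The set $C_m$ equals $\{P_1>0,\dots,P_m>0\}$. It is a convex cone, and its closure contains the nonnegative matrices. The function $F=P_m^{1/m}$ is concave on $\bar C_m$. Finally, by Newton's inequalities, the sequence $P_0(w),\dots,P_m(w)$ is log-concave for $w\in C_m$.

Write $w\succeq\tilde w$ if $w-\tilde w\in\bar C_m$. Since $F$ is concave and homogeneous of degree one, and $F(I)\ge1$, we have for $t\ge0$
\begin{equation}\label{mono}
\tilde w\succeq0,\quad w\succeq\tilde w+tI\quad\Longrightarrow\quad w\succeq0,\quad F(w)\ge F(\tilde w)+t.
\end{equation}
Log-concavity and the identity $(\tr w)^2-|w|^2=2P_2(w)$ give
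\begin{equation}\label{trace}
F(w)\le\tr w,\qquad |w|\le\tr w\qquad\text{for }w\succeq0.
\end{equation}
The power $m-1$ enters through the function $G=P_m^{1/(m-1)}$.

\begin{lemma}\label{newton}
If $w\succeq0$, $\tr w\ge1$ and $t\ge0$, then $G(w+mtI)\ge G(w)+t$.
\end{lemma}

\begin{proof}
For $s>0$ we have $w+sI\in C_m$, and at this matrix log-concavity gives $P_{m-1}^{m-1}\ge P_1P_m^{m-2}\ge P_m^{m-2}$. Hence
\[
\partial_sG(w+sI)=\frac{d-m+1}{m-1}\,P_{m-1}P_m^{-(m-2)/(m-1)}\ge\frac1m.\qedhere
\]
\end{proof}

The next lemma is standard (cf.\ \cite{CNS}, \cite{HL}); we include its proof.

\begin{lemma}\label{defining}
There is $\psi\in C^{2,1}_{\rm loc}(\bR^d)$ such that $D=\{\psi>0\}$, $\psi_x\ne0$ on $\partial D$, and $-\psi_{xx}\succeq I$ in $D$.
\end{lemma}

\begin{proof}
All curvatures are positive at a point of $\partial D$ farthest from the origin. As $\partial D$ is connected and $P_{m-1}(\kappa)>0$, the description of the cones above, in dimension $d-1$, gives $P_k(\kappa)>0$ on $\partial D$ for all $k\le m-1$. Let $\rho$ be any function with the required properties except the last. On $\partial D$, for $1\le k\le m$ and large $t$,
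\[
P_k(-\rho_{xx}+t\rho_x\otimes\rho_x)=P_k(-\rho_{xx})+t|\rho_x|^{k+1}P_{k-1}(\kappa)>0.
\]
So the Hessian of $-\sigma$, where $\sigma=1-e^{-t\rho}$, lies in $C_m$ on $\partial D$, and hence on $\bar D\cap\{\sigma\le3s\}$ for some $s>0$.

Take a smooth concave $\chi$ with $\chi(\tau)=\tau$ for $\tau\le s$, $\chi'>0$ for $\tau<3s$, and $\chi'=0$ for $\tau\ge3s$. The Hessian of $-\chi(\sigma)$ lies in $\bar C_m$ on $\bar D$, and in $C_m$ where $\sigma\le2s$. Take $\zeta\in C_0^\infty(D)$ equal to $1$ near $\{\sigma\ge2s\}$. For small $\epsilon>0$, a large multiple of $\chi(\sigma)-\epsilon\zeta|x|^2$ will do.
\end{proof}

Fix such a $\psi$, depending only on $D$ and $m$, and fix $s_0>0$ such that
\[
|\psi_x|\ge s_0\quad\text{on }\bar D\cap\{\psi\le s_0\}.
\]
Put $f=g^{1-1/m}$, so that the equation reads $F(u_{xx})=f$, or equivalently $G(u_{xx})=g$. By Assumption \ref{ass}, $\sqrt g$ has Lipschitz constant $\sqrt K/2$ along every segment in $D$. Any $x,y\in D$ are joined in $D$ by a polygonal path of length at most $N|x-y|$. Since $2-2/m\ge1$, it follows that $f=(\sqrt g)^{2-2/m}$ has Lipschitz constant at most $N$ on $\bar D$.

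\begin{definition}
Let $U\subset D$ be open. A \emph{subsolution in $U$} is a function $v\in C^2(U)\cap C(\bar U)$ with $v_{xx}\succeq0$ and $F(v_{xx})\ge f$ in $U$.
\end{definition}

Since $K\ge1$, we have $f\le K$, so $-K\psi$ is a subsolution in $D$. Let $\cS$ be the set of subsolutions $v$ in $D$ with $-K\psi\le v\le0$, and define
\[
u(x)=\sup_{v\in\cS}v(x),\qquad x\in\bar D.
\]

\begin{lemma}\label{glue}
Let $v\in\cS$, and let $\varphi$ be a subsolution in $U$ with $\varphi\le v$ on $\partial U$. For each $\epsilon>0$ there is $\tilde v\in\cS$ with $\tilde v\ge v$ in $D$ and $\tilde v\ge\varphi-\epsilon$ in $U$. In particular, $\varphi\le u$ in $U$.
\end{lemma}

\begin{proof}
We use the usual regularized maximum. Take a smooth convex $\chi$ with $\chi(t)=0$ for $t\le\epsilon/2$ and $\chi'(t)=1$ for $t\ge\epsilon$. Put $\tilde v=v+\chi(\varphi-v)$ in $U$ and $\tilde v=v$ elsewhere. Then $\tilde v$ satisfies the two inequalities and equals $v$ near $\partial U$. In $U$,
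\[
\tilde v_{xx}=(1-\chi')v_{xx}+\chi'\varphi_{xx}+\chi''(\varphi-v)_x\otimes(\varphi-v)_x.
\]
By concavity and \eqref{mono}, $\tilde v$ is a subsolution in $D$. It is subharmonic and vanishes on $\partial D$, so $\tilde v\le0$.
\end{proof}

\section{Estimates of $u$ and its first differences}\label{first}

\begin{lemma}\label{hopf}
There is $\gamma=\gamma(D,d,K)>0$ with $-K\psi\le u\le-\gamma\psi$.
\end{lemma}

\begin{proof}
The lower bound is clear. Since $f$ is Lipschitz and $\sup f\ge1/K$, there is $\delta=\delta(D,d,K)>0$ such that $f\ge\delta$ on $D\cap B_{2\delta}(x_0)$ for some $x_0\in\bar D$. Cover $\bar D$ by finitely many balls $B_\delta(x_i)$ with $x_i\in D$, and fix nonzero $\zeta_i\in C_0^\infty(D\cap B_\delta(x_i))$ with $0\le\zeta_i\le\delta$. These choices do not depend on $g$, and $f\ge\zeta_i$ for some $i$.

Let $\Delta h_i=\zeta_i$ in $D$ and $h_i=0$ on $\partial D$. By the strong maximum principle and Hopf's lemma, $h_i\le-\gamma\psi$ for some $\gamma>0$ and all $i$. If $f\ge\zeta_i$, then every $v\in\cS$ has $\Delta v\ge\zeta_i$ by \eqref{trace}, and so $v\le h_i$.
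\end{proof}

The next estimate replaces both the gradient estimate and the estimate of the mixed derivatives on the boundary.

\begin{theorem}\label{motion}
For all $x,y\in D$ we have $|u(x)-u(y)|\le N\alpha$, where
\[
\alpha=|\psi(x)-\psi(y)|+(\psi(x)+\psi(y))|x-y|.
\]
\end{theorem}

\begin{proof}
Let $\delta=|x-y|$. We first find a number $\lambda$ and a rigid motion $Tz=y+Q(z-x)$ with $\|Q-I\|\le N\delta$ such that
\begin{equation}\label{fit}
e(z):=\psi(z)-\lambda\psi(Tz)\le N(\alpha+\delta|z-x|^2)\quad\text{on }\bar D.
\end{equation}
Note that any such $T$ has $|Tz-z|\le N\delta$ on the convex hull of $\bar D$.

If $\psi(x)$ or $\psi(y)$ exceeds $s_0$, take $Q=I$ and $\lambda=1$; then $e\le N\delta\le N\alpha$. Otherwise $|\psi_x|\ge s_0$ at both points. Put $\lambda=|\psi_x(x)|/|\psi_x(y)|$, and let $Q$ be a plane rotation that takes the direction of $\psi_x(x)$ to that of $\psi_x(y)$. Then $\|Q-I\|+|\lambda-1|\le N\delta$. Hence $|e(x)|\le N\alpha$, and the gradient of $e$ vanishes at $x$. The Hessian of $e$ is $\psi_{xx}(z)-\lambda Q^T\psi_{xx}(Tz)Q$, which has norm at most $N\delta$ on the convex hull of $\bar D$ because $\psi_{xx}$ is Lipschitz. Taylor's formula gives \eqref{fit}.

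Now let $v\in\cS$ and $U=D\cap T^{-1}D$; this set contains $x$. Consider
\[
\varphi(z)=v(Tz)-M\big(\alpha+\delta|z-x|^2+3\delta\psi(z)\big),
\]
with $M=M(D,d,K)$ large. Its Hessian is $\succeq Q^Tv_{xx}(Tz)Q+M\delta I$, and $f(Tz)+M\delta\ge f(z)$. By \eqref{mono}, $\varphi$ is a subsolution in $U$.

At a point $z\in\partial U$, either $\psi(z)=0$ or $\psi(Tz)=0$, and in the second case $\psi(z)=e(z)$. Since $v\le0$, \eqref{fit} gives $\varphi\le-K\psi$ on $\partial U$ for large $M$. By Lemma \ref{glue}, $\varphi(x)\le u(x)$, and so $v(y)\le u(x)+4M\alpha$. Take the supremum over $v$, and then exchange $x$ and $y$.
\end{proof}

\begin{corollary}\label{compare}
{\rm(i)} The function $u$ has Lipschitz constant at most $N$ on $\bar D$. It is a uniform limit of members of $\cS$, and hence subharmonic.

{\rm(ii)} If $\varphi$ is a subsolution in $U$ and $\varphi\le u$ on $\partial U$, then $\varphi\le u$ in $U$.
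\end{corollary}

\begin{proof}
The Lipschitz bound follows from Theorem \ref{motion} and Lemma \ref{hopf}. Given $\epsilon>0$, compactness yields finitely many members of $\cS$ whose maximum exceeds $u-\epsilon$ on $\bar D$. Repeated use of Lemma \ref{glue} with $U=D$ gives a single $v\in\cS$ with $v\ge u-2\epsilon$. This proves (i). For (ii), apply Lemma \ref{glue} to $v$ and $\varphi-2\epsilon$, and let $\epsilon\downarrow0$.
\end{proof}

\section{Interior second order differences}\label{interior}

Let $S_tv(x)$ be the mean of $v$ over the sphere $\partial B_t(x)$, and put
\[
A_rv(x)=\frac1r\int_0^rS_tv(x)\,dt,\qquad x\in\bar D_r.
\]
This is convolution with a radial probability measure on $B_r$. If $v\in C^2(D)$ is subharmonic and $0<t\le r$, the divergence theorem gives, in $D_r$,
\[
\partial_tS_tv=\int_0^t(s/t)^{d-1}S_s\Delta v\,ds\le r\,\Delta A_rv.
\]
Integrating and averaging, we obtain the property for which $A_r$ was chosen:
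\begin{equation}\label{key}
A_rv-v\le r^2\Delta A_rv\quad\text{in }D_r.
\end{equation}

\begin{theorem}\label{inner}
Whenever $D_r$ is nonempty,
\[
\sup_{D_r}(A_ru-u)\le Nr^2+\sup_{\partial D_r}(A_ru-u).
\]
\end{theorem}

\begin{proof}
Put $b=2r^2+\sup_{\partial D_r}(A_ru-u)$, and note that $b\ge2r^2$ because $u$ is subharmonic. It suffices to estimate $A_ru-u$ in
\[
U=\{x\in D_r:A_ru-u>b\}.
\]
Take $v\in\cS$ with $u-v\le r^2$, and write $w=(A_rv)_{xx}=A_r(v_{xx})\succeq0$. In $U$ we have $A_rv-v\ge r^2$, so $\tr w\ge1$ there by \eqref{key}.

The function $\sqrt G=F^{m/(2m-2)}$ is concave, since $m\le2m-2$. Jensen's inequality therefore gives, at $x\in D_r$,
\[
G(w)\ge(A_r\sqrt g)^2\ge A_rg-A_r\Big[\big(\sqrt g-\sqrt{g(x)}\big)^2\Big]\ge g(x)-2Kr^2.
\]
In the last step we used the mean value inequality for $g+K|x|^2$ and the Lipschitz bound for $\sqrt g$. By Lemma \ref{newton}, $G(w+2mKr^2I)\ge g$ in $U$. Hence
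\[
\varphi=A_rv-2mKr^2\psi-b
\]
is a subsolution in $U$. On $\partial U$ we have $\varphi\le A_ru-b\le u$. Corollary \ref{compare} gives $\varphi\le u$ in $U$, and it remains to let $v\to u$ uniformly.
\end{proof}

\section{Boundary second order differences}\label{boundary}

Near the boundary, $u$ agrees with a multiple of $\psi$ up to a quadratic error.

\begin{lemma}\label{barrier}
There is $h_0=h_0(D,d,K)\in(0,s_0]$ with the following property. If $y\in D$, $h=\psi(y)\le h_0$ and $a=-u(y)/h$, then
\[
|u(z)+a\psi(z)|\le N(|z-y|^2+h^2)\quad\text{for }z\in\bar D\text{ with }\psi(z)\le h.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{hopf}, $\gamma\le a\le K$. With $M=M(D,d,K)$ large, put $h_0=\min(s_0,\gamma/(4M))$ and
\[
U=\{0<\psi<h\},\qquad \beta(z)=\frac\gamma8|z-y|^2+M\big(2h^2-\psi^2(z)\big).
\]
Where $\psi=0$ we have $u+a\psi=0$. Where $\psi(z)=h$, Theorem \ref{motion} gives
\[
|u(z)+a\psi(z)|=|u(z)-u(y)|\le Nh|z-y|\le\beta(z)
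\]
for large $M$. Thus $|u+a\psi|\le\beta$ on $\partial U$. We show that the same holds in $U$, where $2M\psi\le\gamma/2$ and $|\psi_x|\ge s_0$.

First,
\begin{align*}
(-a\psi-\beta)_{xx}&=-(a-2M\psi)\psi_{xx}-\frac\gamma4I+2M\psi_x\otimes\psi_x\\
&\succeq\frac\gamma4I+2M\psi_x\otimes\psi_x.
\end{align*}
The last matrix is positive, and its $P_m$ is at least $2Ms_0^2(\gamma/4)^{m-1}$, which exceeds $K^{m-1}$ for large $M$. So $-a\psi-\beta$ is a subsolution in $U$, and $u\ge-a\psi-\beta$ by Corollary \ref{compare}.

Second, for large $M$,
\[
\Delta(-a\psi+\beta)=-(a+2M\psi)\Delta\psi+\frac{d\gamma}4-2M|\psi_x|^2\le N-2Ms_0^2\le0.
\]
Since $u$ is subharmonic, $u\le-a\psi+\beta$ in $U$.
\end{proof}

\begin{theorem}\label{outer}
For all small $r>0$ we have $A_ru-u\le Nr^2$ on $\partial D_r$.
\end{theorem}

\begin{proof}
Let $x\in\partial D_r$, and let $r$ be so small that $h:=2r\sup_D|\psi_x|\le h_0$. The ball $B_r(x)\subset D$ touches $\partial D$, so $\psi\le h$ on it. Following the gradient flow of $\psi$ from $x$, we reach a point $y$ with $\psi(y)=h$ and $|y-x|\le h/s_0$. By Lemma \ref{barrier}, $|u+a\psi|\le Nr^2$ on $B_r(x)$, with $0<a\le K$. Since $|A_r\psi-\psi|\le Nr^2$, the claim follows.
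\end{proof}

\section{Proof of Theorem \ref{thm}}\label{end}

\emph{Regularity.} By Theorems \ref{inner} and \ref{outer}, $0\le A_ru-u\le Nr^2$ in $D_r$ for small $r$. For a test function $\eta$ we have $r^{-2}(A_r\eta-\eta)\to\Delta\eta/(6d)$ uniformly as $r\downarrow0$. As $A_r$ is symmetric, $0\le\Delta u\le N$ in the sense of distributions.

Let the superscript $(\epsilon)$ denote standard mollification. For $v\in\cS$, Jensen's inequality gives $v^{(\epsilon)}_{xx}\succeq0$ and $F(v^{(\epsilon)}_{xx})\ge f^{(\epsilon)}$ in $D_\epsilon$. Letting $v\to u$ uniformly, we get the same for $u^{(\epsilon)}$. By \eqref{trace},
\[
|u^{(\epsilon)}_{xx}|\le\Delta u^{(\epsilon)}\le N.
\]
Now let $\epsilon\downarrow0$. Together with Corollary \ref{compare}(i), this gives $\|u\|_{C^{1,1}(\bar D)}\le N$. It also shows that $u_{xx}\succeq0$ and $F(u_{xx})\ge f$ almost everywhere. By Lemma \ref{hopf}, $u=0$ on $\partial D$.

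\smallskip
\emph{The equation.} At almost every $x_0\in D$ we have $u=q+o(|x-x_0|^2)$, where $q$ is a quadratic polynomial with $q_{xx}=u_{xx}(x_0)\succeq0$. Suppose that $F(q_{xx})>f(x_0)$. Then $q_{xx}$ lies in the open set $C_m$. So for a small $\epsilon>0$ and all small $t$, the function
\[
\varphi=q+\epsilon\big(t^2/2-|x-x_0|^2\big)
\]
is a subsolution in $B_t(x_0)$ with $\varphi\le u$ on $\partial B_t(x_0)$. But $\varphi(x_0)>u(x_0)$, contrary to Corollary \ref{compare}. Hence $F(u_{xx})=f$ almost everywhere.

\smallskip
\emph{Uniqueness.} We use Aleksandrov's contact set argument. Suppose that $u$ and $\tilde u$ are any two solutions and that $u>\tilde u$ somewhere. For small $\epsilon>0$, the function $W=u-\tilde u-\epsilon\psi$ is positive somewhere and vanishes on $\partial D$. Let $E$ be the set of $x\in D$ such that $W(z)\le W(x)+W_x(x)\cdot(z-x)$ for all $z\in D$. For every small vector $p$, the function $W-p\cdot x$ attains its maximum inside $D$, so $W_x(E)$ contains a ball. Since $W_x$ is Lipschitz, $E$ has positive measure. Almost everywhere on $E$ the matrix $W_{xx}$ is nonpositive, and so
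\[
\tilde u_{xx}=u_{xx}-\epsilon\psi_{xx}-W_{xx}\succeq u_{xx}+\epsilon I.
\]
Now \eqref{mono} gives $f\ge f+\epsilon$ there, a contradiction. \qed

\begin{remark}
On compact subsets of $D$, the admissible functions $u^{(\epsilon)}$ converge uniformly to $u$, and $P_m(u^{(\epsilon)}_{xx})\to g^{m-1}$ in $L^1$. So $u$ is also a weak solution in the sense of Trudinger \cite{Tr}, the notion from which \cite{Dong} starts.
\end{remark}

\section{Proof of Theorem \ref{thmconvex}}\label{convex}

We divide by $P_{m-1}$, as Guan and Zhang \cite{GZ} do for fixed coefficients, and use the classical fact that $P_j/P_{j-1}$ is concave on $C_m$ for $1\le j\le m$ (see \cite{Kr}). For $0\le k\le m-2$ put $n_k=m-1-k$ and $q_k=(P_{m-1}/P_k)^{1/n_k}$. Each $q_k$ is a geometric mean of such quotients, so it is positive and concave. The inequality in the theorem reads
\[
l_{m-1}+\sum_{k=0}^{m-2}\frac{l_k^{n_k+1}}{q_k(w)^{n_k}}-c\,\frac{P_m}{P_{m-1}}(w)\le0.
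\]
The function $l^{n+1}/q^n=q\,(l/q)^{n+1}$ is convex in $(l,q)\in[0,\infty)\times(0,\infty)$ and nonincreasing in $q$. Hence the left-hand side is convex in $(w,l)$. \qed

\end{document}
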